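\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Increasing stability for recovering point sources\\ in an inhomogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of point sources for the Helmholtz equation in a smooth inhomogeneous medium as the frequency $k$ grows. In a generic nontrapping medium, caustics included, the field at one frequency on an arbitrarily small ball determines sources separated by $Ck^{-1/3}$ with Lipschitz stability. The constant is independent of the frequency and of the number of sources, and a data error $\varepsilon$ produces a location error of order $\varepsilon/k$. Clusters of bounded size are resolved down to any fixed fraction of the wavelength. The same stability holds in every smooth medium, trapping or not, if the data cover a frequency band of fixed, arbitrarily small width. At a single frequency it can fail exponentially, as we show for Maxwell's fish-eye lens. The proofs combine Gaussian beams with a count of the sources that lie close to a ray.
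\end{abstract}

\section{Introduction}

Locating small radiators from the field they generate is a basic task in acoustic and medical imaging and in antenna diagnostics. Let $q\in C_0^\infty(\R^3)$ be a known real medium function with $n=1+q>0$. At the frequency $k>0$, a source $S=\sum_j a_j\delta_{z_j}$ radiates the field $u$ given by
\begin{equation}\label{helm}
\begin{cases}
\Delta u+k^2n(x)u=S\quad\text{in }\R^3,\\
\lim\limits_{r\to\infty}r(\partial_ru-iku)=0,\quad r=|x|.
\end{cases}
\end{equation}
The inverse problem asks for the number, the locations and the amplitudes of the points, given $u$ away from them.

In a homogeneous medium, uniqueness and stability follow from algebraic identities \cite{EN,EH}. Ren and Zhong \cite{RZ} considered heterogeneous media. Bao, Liu and Triki \cite{BLT} proved a H\"older estimate for \eqref{helm}, with an exponent comparable to the square of the distance between the sources. Qiu and Yu \cite{QY} obtained Lipschitz estimates for an optimal transport cost for elliptic equations with variable coefficients, and Moradifam \cite{Mo} obtained Lipschitz estimates from the zero frequency limit. None of these results addresses large $k$. The constants in \cite{BLT,QY} come from complex geometrical optics solutions. They grow exponentially with the size of the potential, which here is $k^2q$, and in \cite{QY} also with the number of sources. One expects instead that shorter waves give better reconstructions. This question of increasing stability is raised at the end of \cite{BLT}, together with the question of whether the sources have to be well separated.

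Increasing stability is known for the Cauchy problem under convexity conditions \cite{HI}, and for distributed sources measured on a whole interval of frequencies $(0,k)$, in homogeneous \cite{BLinT,CIL} and nontrapping media \cite{LZZ}. In a homogeneous medium, the decay of the kernel $\sin(kr)/(kr)$ underlies the single frequency sampling methods for point sources \cite{ZGLL}. To our knowledge, no estimate uniform in the frequency has been available for point sources in an inhomogeneous medium. We prove such estimates here.

Let $K\subset\R^3$ be a compact set that will contain the sources. The field is measured on a nonempty bounded open set $U$ with $\overline U\cap K=\emptyset$. Given $m\in\mathbb N^*$, $\rho>0$ and $C_0\ge1$, let $\mathcal S_k$ be the set of finite sums $\sum_ja_j\delta_{z_j}$, with $a_j\in\mathbb C\setminus\{0\}$ and $z_j\in K$, such that
\begin{equation}\label{class}
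\begin{gathered}
|z_i-z_j|\ge\rho/k\quad\text{for }i\ne j,\\
\text{each closed ball of radius }\eta=C_0k^{-1/3}\text{ contains at most }m\text{ of the }z_j.
\end{gathered}
\end{equation}
There is no restriction on the size of the amplitudes, and the number of points may be of order $k$.

Let $S_1,S_2\in\mathcal S_k$. We call a point of $S_1$ and a point of $S_2$ partners if their distance is less than $\rho/(3k)$. A point has at most one partner. If it has none, we give it a partner at the same place with amplitude zero. Then
\[
S_1-S_2=\sum_jS^j,\qquad S^j=a_j\delta_{z_j}-a_j'\delta_{z_j'},
\]
where $z_j,z_j'$ are partners. We measure the discrepancy between the sources by
\begin{equation}\label{D}
D(S_1,S_2)^2=\sum_jD_j^2,\qquad D_j^2=|a_j-a_j'|^2+(|a_j|+|a_j'|)^2k^2|z_j-z_j'|^2 .
\end{equation}

The ray through $z$ in the direction $\omega\in\Sp$ is the solution $X(t)=X(z,\omega,t)$ of
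\begin{equation}\label{ray}
\dot X=\Xi,\qquad\dot\Xi=\tfrac12\nabla n(X),\qquad X(0)=z,\qquad\Xi(0)=\sqrt{n(z)}\,\omega .
\end{equation}
It satisfies $|\Xi|^2=n(X)$, and it is a geodesic of the metric $n\,dx^2$ with arclength $\theta(t)=\int_0^tn(X(s))\,ds$. The medium is \emph{nontrapping} if every ray leaves every bounded set. A point $z'$, possibly equal to $z$, is a \emph{perfect image} of $z$ if, for all $\omega$ in some nonempty open set, $X(z,\omega,t)=z'$ at some time $t>0$. We say that $K$ \emph{has no perfect images} if no point of $K$ is a perfect image of a point of $K$. This condition allows conjugate points and caustics. It holds for a generic nontrapping medium (Proposition \ref{generic}).

Our main result concerns a single frequency.

\begin{thm}\label{single}
Assume that the medium is nontrapping and that $K$ has no perfect images. There are constants $C_0,k_0,C$, depending only on $q,K,U,m,\rho$, such that for all $k\ge k_0$ and all $S_1,S_2\in\mathcal S_k$ the corresponding fields satisfy
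\[
C^{-1}\|u_1-u_2\|_{L^2(U)}\le D(S_1,S_2)\le C\|u_1-u_2\|_{L^2(U)} .
\]
\end{thm}

Both geometric assumptions can be dropped if the frequency is allowed to vary slightly. We write $u(\kappa)$ for the field of the same source at the frequency $\kappa$.

\begin{thm}\label{band}
Let $q\in C_0^\infty(\R^3)$ be any real function with $1+q>0$, and let $b>0$. There are constants $C_0,k_0,C$, depending only on $q,K,U,m,\rho,b$, such that for all $k\ge k_0$ and all $S_1,S_2\in\mathcal S_k$,
\[
D(S_1,S_2)^2\le C\int_{k-b}^{k+b}\|u_1(\kappa)-u_2(\kappa)\|_{L^2(U)}^2\,d\kappa .
\]
\end{thm}

Lemma \ref{cauchy} below converts these statements to boundary measurements.

\begin{cor}\label{cor}
Let $\Omega$ be a bounded $C^2$ domain containing $K$ and the support of $q$. The upper bounds for $D(S_1,S_2)$ in Theorems \ref{single} and \ref{band} remain true when $\|u_1-u_2\|_{L^2(U)}$ is replaced by
\[
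\varepsilon=\|u_1-u_2\|_{L^2(\partial\Omega)}+k^{-1}\|\nabla(u_1-u_2)\|_{L^2(\partial\Omega)} .
\]
\end{cor}

In the setting of Theorem \ref{single} we thus have
\[
|a_j-a_j'|\le C\varepsilon,\qquad|a_j|\,|z_j-z_j'|\le C\varepsilon/k ,
\]
and every point with amplitude larger than $C\varepsilon$ has a genuine partner. The left inequality in Theorem \ref{single} shows that the rate $1/k$ is the right one. Taking $m=1$, we cover any number of sources at mutual distances larger than $2C_0k^{-1/3}$. In particular, the class of \cite{BLT} is covered once $k$ is large. Taking $m=N_0$, we cover up to $N_0$ sources separated only by a fixed fraction of the wavelength. Unlike \cite{BLT}, we require $q$ to be smooth and $1+q$ to be positive.

The last theorem shows that Theorem \ref{single} does not extend to all media, and that a large number of sources cannot be resolved at the scale of the wavelength. We write $B_r(x)$ for the open ball and $B_r=B_r(0)$.

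\begin{thm}\label{examples}
\emph{(a)} There are a radial medium with $q=0$ outside $B_3$, and a sequence of frequencies $k\to\infty$, for which the fields of $S_1=\delta_e$ and $S_2=\delta_{-e}$, $|e|=1$, satisfy
\[
\|u_1-u_2\|_{H^1(\partial B_4)}+\|\partial_r(u_1-u_2)\|_{L^2(\partial B_4)}\le Ce^{-ck},\qquad c>0 .
\]
\emph{(b)} Let $q=0$, let $K$ be a closed ball, and fix $\frac12<\alpha<1$ and $b>0$. For every large $k$ there is a source in $K$, with positive amplitudes, $\sum a_j^2\ge1$ and mutual distances at least $k^{-\alpha}$, such that
\[
\sup_{|\kappa-k|\le b}\|u(\kappa)\|_{L^2(U)}\le C_Mk^{-M}\quad\text{for every }M .
\]
\end{thm}

To prove the stability estimates we test the equation against Gaussian beams that start in $U$ and pass through a source. A beam has width $k^{-1/2}$, so on average it should meet $k^{-1}\eta^{-3}=C_0^{-3}$ other sources. We show that this count survives caustics. Hence most beams see a single cluster, and these beams turn out to be almost orthogonal to each other. In a trapping medium the beam may never escape after it passes the source. We then damp it by making the frequency complex, and return to real frequencies by subharmonicity.

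The beams are classical \cite{Ra,Ha}. Castella \cite{Ca} used wave packets and a non-refocusing condition to study the forward problem with a concentrated source, and Castella and Klak \cite{CK} showed by means of a mirror that such a condition matters. Decompositions into beams along tubes are used for eigenfunctions by Canzani and Galkowski \cite{CG}. The fish-eye is Maxwell's perfect lens \cite{BW}, and lattice constructions related to Theorem \ref{examples}(b) are familiar in Fourier restriction theory \cite{BBCRV}.

Section \ref{forward} gives bounds for the forward problem that are uniform in the number of sources. Section \ref{inverse} treats one cluster and selects the rays. Theorems \ref{single} and \ref{band} are proved in Section \ref{multiple}, and Theorem \ref{examples} in Section \ref{instability}. The appendices contain the construction of the beams and the facts about perfect images.

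\section{The forward problem}\label{forward}

From now on $S=S_1-S_2$, $u=u_1-u_2$ and $D=D(S_1,S_2)$. The brackets $\la\cdot,\cdot\ra$ are bilinear, $\|\cdot\|$ is the norm of $L^2(\R^3)$, and $\|V\|_{H_k^1}^2=\|V\|^2+k^{-2}\|\nabla V\|^2$. The dual space of $H^1_k$ is $H_k^{-1}$. Constants $C,c>0$ depend only on $q,K,U,m,\rho$ unless indicated otherwise. The frequency $k$ is always large in terms of all the parameters that have been fixed. We choose $R_0$ so that $B_{R_0-1}$ contains $K$, $U$ and the support of $q$.

Points of different pairs are at least $\rho/(3k)$ apart. A closed ball of radius $\eta$ contains at most $2m$ of the points $z_j$. By a greedy colouring, the $z_j$ therefore split into $2m$ families with mutual distances at least $\eta$. In particular there are at most $Ck$ pairs. We also have
\begin{equation}\label{pair}
|\la S^j,V\ra|\le D_j\Big(|V(z_j)|+k^{-1}\int_0^1|\nabla V(z_j+s(z_j'-z_j))|\,ds\Big).
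\end{equation}

Let $\mathcal R(\kappa)$ be the outgoing inverse of $\Delta+\kappa^2n$, and let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. The Lippmann--Schwinger equation \cite{CoK} shows that $u(\kappa)=\mathcal R(\kappa)S$ is holomorphic, with values in $L^2_{\rm loc}$, near every $\kappa$ with $\Re\kappa>0$ and $\Im\kappa\ge0$. Moreover $\la u(\kappa),g\ra=\la S,\mathcal R(\kappa)g\ra$ for $g\in C_0^\infty$.

We start with a sampling inequality. Its proof uses H\"ormander's short time method for the spectral function \cite{Ho}.

\begin{lemma}\label{sieve}
If the points of $Z\subset B_{R_0}$ have mutual distances at least $\frac12k^{-1/3}$, then
\[
\sum_{y\in Z}|V(y)|^2\le C\big(k^2\|V\|^2+\|(\Delta+k^2n)V\|^2\big),\qquad V\in H^2(\R^3).
\]
\end{lemma}

\begin{proof}
The operator $L=-n^{-1}\Delta$ is self-adjoint on $L^2(n\,dx)$. Let $d=d(x,y)$ be the distance in the metric $n\,dx^2$. By Hadamard's construction \cite[Chapter 4]{Fr}, there is $t_1>0$ such that for $0<t<t_1$ and distinct $x,y\in B_{R_0}$ the kernel of $\sin(t\sqrt L)/\sqrt L$ is
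\[
\alpha(x,y)\,d^{-1}\delta(t-d)+\beta(t,x,y)\mathbf 1_{t>d},
\]
with $\alpha$ and $\beta$ bounded. Take an even Schwartz function $\varrho\ge0$ with $\varrho\ge1$ on $[-1,1]$ and with $\hat\varrho$ supported in $(-t_1,t_1)$. For an integer $\lambda\ge1$ put $\psi(t)=\hat\varrho(t)\cos\lambda t$. Then
\[
P_\lambda:=\varrho(\sqrt L-\lambda)+\varrho(\sqrt L+\lambda)=-\frac2\pi\int_0^\infty\psi'(t)\frac{\sin(t\sqrt L)}{\sqrt L}\,dt .
\]
Since $\psi$ is even, $|\psi'(t)|\le C\min(\lambda,\lambda^2t)$. The kernel of $P_\lambda$ is continuous, so
\[
|P_\lambda(x,y)|\le C\min(\lambda^2,\lambda/|x-y|),\qquad x,y\in B_{R_0}.
\]
By Schur's test the matrix $(P_\lambda(y,y'))_{y,y'\in Z}$ has norm at most $C(\lambda^2+\lambda k)$.

The projection $\Pi_\lambda=\mathbf 1_{[\lambda-1,\lambda)}(\sqrt L)$ satisfies $0\le\Pi_\lambda\le P_\lambda$. Hence
\[
\|\Pi_\lambda V\|_{\ell^2(Z)}\le C(\lambda+k)\|\Pi_\lambda V\|\le C\,\frac{k\|\Pi_\lambda V\|+\|\Pi_\lambda(L-k^2)V\|}{1+|\lambda-k|}.
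\]
We sum over $\lambda$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{apriori}
\emph{(a)} In any medium, if $\Im\kappa>0$ and $|\kappa-k|\le k/2$, then
\begin{equation}\label{complexbound}
\|u(\kappa)\|_{H_k^{-1}}\le C\,\frac{1+|\kappa-k|}{\Im\kappa}\,D .
\end{equation}
\emph{(b)} In a nontrapping medium, $\|u(k)\|_{L^2(U)}\le CD$. Moreover there is $M$ such that, for all Schwartz functions $f$,
\begin{equation}\label{polybound}
|\la u(k),f\ra|\le Ck^MD\,\|\Phi_k*f\|_{C^1(\overline{B_{R_0}})} .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{sieve} to $V$ and to $k^{-1}\nabla V$, on each of the $2m$ families of points $z_j+s(z_j'-z_j)$. Together with \eqref{pair} this gives
\begin{equation}\label{SV}
|\la S,V\ra|\le CD\big(k\|V\|_{H_k^1}+\|(\Delta+k^2n)V\|_{H_k^1}\big),\qquad V\in H^3(\R^3).
\end{equation}

(a) Let $V=\mathcal R(\kappa)g$. Multiplying the equation by $\overline V$ and taking imaginary and real parts yields $\|V\|_{H_k^1}\le C\|g\|/(k\Im\kappa)$. Since $(\Delta+k^2n)V=g+(k^2-\kappa^2)nV$, the bound follows from \eqref{SV} by duality.

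(b) We use the nontrapping resolvent estimate \cite{Va,GSW}: for each $R$, all large $k$ and all $g$ supported in $B_R$, one has $\|\mathcal R(k)g\|_{L^2(B_R)}\le C_Rk^{-1}\|g\|$. Let $g\in C_0^\infty(U)$ and $V=\mathcal R(k)g$. Take a cutoff $\psi$ equal to $1$ near $K$, with support disjoint from $\overline U$. Near this support $V$ solves the homogeneous equation, so $k^{-|\alpha|}\partial^\alpha V$ has $L^2$ norm $O(k^{-1}\|g\|)$ there. Applying \eqref{SV} to $\psi V$ gives $|\la u,g\ra|\le CD\|g\|$.

Finally, $u=-\Phi_k*(S-k^2qu)$. With $V=\Phi_k*f$ we obtain
\[
\la u,f\ra=-\la S,V\ra+k^2\la S,\mathcal R(k)(qV)\ra .
\]
The resolvent estimate and elliptic regularity bound $\mathcal R(k)(qV)$ in $C^1(\overline{B_{R_0}})$ by a power of $k$ times $\|V\|_{C^1(\overline{B_{R_0}})}$. Now \eqref{polybound} follows from \eqref{pair}.
\end{proof}

\begin{lemma}\label{cauchy}
Let $\Omega$ be as in Corollary \ref{cor}, with $\Omega\subset B_R$. For $R'>R$ and $k\ge1$,
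\[
\|u\|_{L^2(B_{R'}\setminus B_R)}\le C_{\Omega,R'}\,\varepsilon,\qquad\varepsilon=\|u\|_{L^2(\partial\Omega)}+k^{-1}\|\nabla u\|_{L^2(\partial\Omega)} .
\]
\end{lemma}

\begin{proof}
Put $\mathcal Mu=x\cdot\nabla u-ikru+u$. Outside $\Omega$ we have the Morawetz--Ludwig identity \cite{ML}
\[
\operatorname{div}\big[2\Re(\overline{\mathcal Mu}\,\nabla u)+(k^2|u|^2-|\nabla u|^2)x\big]=|\nabla u|^2-|\partial_ru|^2+|\partial_ru-iku|^2 .
\]
The flux of this vector field through large spheres tends to zero because $u$ is outgoing. Hence $\|\partial_ru-iku\|_{L^2(\R^3\setminus\Omega)}\le Ck\varepsilon$. For $r>R$, Green's formula gives
\[
k\int_{\partial B_r}|u|^2=\Im\int_{\partial\Omega}\bar u\,\partial_\nu u-\Im\int_{\partial B_r}\bar u\,(\partial_ru-iku).
\]
Thus $\int_{\partial B_r}|u|^2\le2\varepsilon^2+k^{-2}\int_{\partial B_r}|\partial_ru-iku|^2$. It remains to integrate in $r$.
\end{proof}

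Corollary \ref{cor} follows from the two theorems by taking for $U$ a ball in $B_{R'}\setminus\overline{B_R}$.

\section{The inverse problem}\label{inverse}

Fix a ball $B_{2r_0}(x_0)\subset U$. Fix also $\tau>0$ so small that the following properties hold.
\begin{itemize}
\item Every ray moves by less than $r_0/2$ in time $4\tau$.
\item For $z\in K$, the map $(\omega,t)\mapsto X(z,\omega,t)$ is a diffeomorphism of $\Sp\times(0,\tau]$ onto its image, with Jacobian comparable to $t^2$.
\item $|X(t)-X(t')|\ge c|t-t'|$ for $t,t'\in[-\tau,\tau]$.
\end{itemize}

Let $w=k^{-1/2}$ and $\kappa=k+i\sigma$, where $\sigma\ge0$ is fixed. For $z\in K$ and $\omega\in\Sp$ put $\xi=\sqrt{n(z)}\,\omega$, and define the wave packet $\varphi_t$ by
\begin{equation}\label{schr}
2ik\,\partial_t\varphi_t+(\Delta+\kappa^2n)\varphi_t=0,\qquad\varphi_0(x)=e^{ik\xi\cdot(x-z)-k|x-z|^2/2}.
\end{equation}
Let $\chi\in C_0^\infty(\R;[0,1])$ equal $1$ on $[-\tau/2,\tau/2]$. The beam and its central part are
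\[
v=w^{-1}\int\chi(t)\varphi_t\,dt,\qquad v^0=w^{-1}\int_{-\tau}^{\tau}\chi(t)\varphi_t\,dt .
\]
By \eqref{schr},
\begin{equation}\label{beameq}
(\Delta+\kappa^2n)v=2ikw^{-1}\int\chi'(t)\varphi_t\,dt .
\end{equation}
The following properties are proved in Appendix \ref{appA}. They hold uniformly in $z\in K$ and $\omega\in\Sp$.

\begin{lemma}\label{beam}
\emph{(a)} For $t$ in a fixed bounded interval,
\begin{equation}\label{packet}
\varphi_t(x)=e^{i\kappa\theta(t)+ik\Xi(t)\cdot(x-X(t))}F\Big(t,\frac{x-X(t)}w\Big),
\end{equation}
where each Schwartz seminorm of $F(t,\cdot)$ is at most $C+C_\sigma w$, with $C$ independent of $\sigma$.

\emph{(b)} Write $v^0(z+wy)=e^{ikw\xi\cdot y}\gamma(y)$. As $k\to\infty$, uniformly for $y$ in a bounded set, we have $\nabla\gamma=O(1)$ and $\gamma(y)=\gamma^0(z,\omega,y)+o(1)$. The function $\gamma^0$ is continuous and independent of $\sigma$, and
\[
|\gamma^0(z,\omega,y)|\le C,\qquad|\gamma^0(z,\omega,0)|\ge c .
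\]
\end{lemma}

\subsection{Stability for one cluster of point sources}

We first need an inequality of Ingham type \cite{In} for a bounded number of points. Fix an open spherical cap $\Sigma\subset\Sp$.

\begin{lemma}\label{ingham}
Consider at most $2m$ pairs $x_j,x_j'\in\R^3$ with $|x_j-x_j'|\le\rho/3$, such that points of different pairs are at least $\rho/3$ apart. Let $\min n\le\lambda^2\le\max n$, $\lambda>0$, and
\[
P_j(\omega)=a_je^{i\lambda\omega\cdot x_j}-a_j'e^{i\lambda\omega\cdot x_j'},\qquad d_j^2=|a_j-a_j'|^2+(|a_j|+|a_j'|)^2|x_j-x_j'|^2 .
\]
Then $\int_\Sigma|\sum_jP_j|^2\,d\omega\ge c_\Sigma\sum_jd_j^2$, where $c_\Sigma>0$ depends only on $\Sigma,q,m,\rho$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of configurations with $\sum d_j^2=1$ for which the integral tends to zero. Pass to a subsequence along which the number of pairs is constant, $\lambda$ converges, and each difference $x_j-x_l$ either converges or tends to infinity. Group together the indices whose differences converge, and choose one of the points $x_j$ of each group $G$ as its centre $x_G$.

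The quantities $a_j-a_j'$ and $a_j'(x_j-x_j')$ are bounded, and the sum of their moduli is comparable to $d_j$. After a further extraction, $a_j\delta_{x_j-x_G}-a_j'\delta_{x_j'-x_G}$ therefore converges. If $x_j-x_j'\to0$, the limit is a monopole plus a dipole at one point. Otherwise it is a sum of two monopoles. In both cases it is nonzero when $\lim d_j>0$. Limits from different pairs of a group have disjoint supports. So the limit $T_G$ of the whole group is a distribution of order at most one with finite support, and $T_G\ne0$ for some $G$.

The functions $e^{-i\lambda\omega\cdot x_G}\sum_{j\in G}P_j$ converge uniformly to $\la T_G,e^{i\lambda\omega\cdot x}\ra$. The cross terms between different groups tend to zero, by the Riemann--Lebesgue lemma on the sphere. Hence $\la T_G,e^{i\lambda\omega\cdot x}\ra$ vanishes on $\Sigma$, and by analyticity on $\Sp$. This says that the far field of $\Phi_\lambda*T_G$ is zero. By Rellich's lemma \cite{CoK} and analyticity, $\Phi_\lambda*T_G$ has finite support. But then $T_G=-(\Delta+\lambda^2)(\Phi_\lambda*T_G)$ is zero or has order at least two, a contradiction.
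\end{proof}

Fix $\Lambda\ge1$ and let $\mathcal N_i=\{j:|z_j-z_i|\le\Lambda w\}$. Since $\Lambda w\le\eta$ for large $k$, the set $\mathcal N_i$ has at most $2m$ elements, and each $j$ belongs to at most $2m$ such sets. Let $v^0_{i\omega}$ be the central part of the beam with $z=z_i$, and put
\[
M_i(\omega)=\sum_{j\in\mathcal N_i}\la S^j,v^0_{i\omega}\ra,\qquad\widetilde D_i^2=\sum_{j\in\mathcal N_i}D_j^2 .
\]

\begin{proposition}\label{local}
There are $c_1>0$, depending on $\Sigma$, and $C$, both independent of $\sigma$ and $\Lambda$, such that for large $k$
\[
\sup_\omega|M_i(\omega)|\le C\widetilde D_i,\qquad\int_\Sigma|M_i|^2\,d\omega\ge c_1D_i^2-o(1)\widetilde D_i^2 .
\]
For fixed $\sigma$ and $\Lambda$, the term $o(1)$ tends to zero as $k\to\infty$, uniformly in the sources and in $i$.
\end{proposition}

\begin{proof}
Define $P_j$ as in Lemma \ref{ingham}, with $\lambda=\sqrt{n(z_i)}$, $x_j=k(z_j-z_i)$ and $x_j'=k(z_j'-z_i)$. Then $d_j=D_j$ and $|P_j|\le CD_j$. By Lemma \ref{beam}(b),
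\[
\la S^j,v^0_{i\omega}\ra=\gamma(wx_j)P_j+a_j'e^{i\xi\cdot x_j'}\big(\gamma(wx_j)-\gamma(wx_j')\big)=\gamma^0(z_i,\omega,wx_j)P_j+o(1)D_j .
\]
This proves the first bound.

Put $c_1=c_\Sigma\inf|\gamma^0(z,\omega,0)|^2$. Take any sequence of configurations with $k\to\infty$ and $\widetilde D_i=1$. Extract a subsequence and form groups as in the proof of Lemma \ref{ingham}, arranging also that $z_i$ and the bounded vectors $wx_j$ converge. As before, the cross terms between groups in $\int_\Sigma|M_i|^2$ tend to zero. In the group $G$ that contains $i$ we have $wx_j\to0$. Consequently
\[
\int_\Sigma|M_i|^2\,d\omega\ge\int_\Sigma|\gamma^0(z_i,\omega,0)|^2\Big|\sum_{j\in G}P_j\Big|^2d\omega-o(1)\ge c_1D_i^2-o(1).
\]
Every sequence has a subsequence with this property, so the estimate is uniform.
\end{proof}

\subsection{Counting the sources near a pencil of rays}

The next lemma chooses a pencil of rays from $U$ to each point of $K$. The term $r^3/\eta^3$ in \eqref{volume} is what one would get without conjugate points. Caustics, however degenerate, add only the term $r^2/\eta$.

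\begin{lemma}\label{count}
Let $A\ge\tau$. Assume that either $A=\tau$, or $K$ has no perfect images. Then $K$ is covered by finitely many open sets $\mathcal O$, each equipped with a time $T\ge2\tau$ and an open cap $\Sigma$, such that the following holds for $z\in\mathcal O\cap K$ and $J=[-T-A,A]$.

\emph{(i)} $X(z,\omega,t)\in B_{r_0}(x_0)$ for $\omega\in\Sigma$ and $-T\le t\le-T+\tau$.

\emph{(ii)} If $0<\eta\le1$ and the points of $Z\subset K$ have mutual distances at least $\eta$, then for all $r>0$
\begin{equation}\label{volume}
\sum_{y\in Z}\big|\{(\omega,t)\in\Sigma\times J:\ |t|\ge\tau,\ |X(z,\omega,t)-y|\le r\}\big|\le C_A\Big(\frac{r^2}\eta+\frac{r^3}{\eta^3}\Big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: choice of a ray.} Fix $z_0\in K$. The metric $n\,dx^2$ is complete, so there is a minimizing geodesic from $x_0$ to $z_0$. Write it as $X(z_0,\omega_0,t)$, $-T_0\le t\le0$, and put $T=T_0-2\tau$. By the choice of $\tau$ we have $T\ge2\tau$, and (i) holds for $(z,\omega)$ near $(z_0,\omega_0)$.

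If $A=\tau$, then $J=[-T_0+\tau,\tau]$, and no point of the ray with $t\in J\setminus\{0\}$ is conjugate to $z_0$. In the other case we move $\omega_0$ slightly, using Lemma \ref{double}, so that no such point lying in $K$ is conjugate to $z_0$ with multiplicity two.

A ball of radius $r\ge\eta$ contains at most $C(r/\eta)^3$ points of $Z$, so \eqref{volume} is clear for $r\ge\eta$. Assume $r<\eta$. By compactness of $J$ and $K$, it suffices to prove \eqref{volume} with $\Sigma\times J$ replaced by a neighbourhood of a given point $(\omega_0,t_1)$, where $t_1\in J$ and $|t_1|\ge\tau$, uniformly for $z$ near $z_0$.

\textbf{Step 2: regular points.} If $X(z_0,\omega_0,t_1)\notin K$, the sum is bounded, and it vanishes for $r$ below a fixed constant. If $(\omega,t)\mapsto X$ has rank three, each of the at most $C\eta^{-3}$ points contributes at most $Cr^3$. In both cases \eqref{volume} holds.

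\textbf{Step 3: points on a caustic.} It remains to consider a conjugate point of multiplicity one, where the map has rank two. Its Jacobian is a nonvanishing multiple of $\det\mathcal J$, where $\mathcal J$ is the $2\times2$ matrix of normal Jacobi fields vanishing at $z$. The identity $\mathcal J^{T}\mathcal J'=\mathcal J'^{T}\mathcal J$ shows that $\mathcal J'$ maps the kernel of $\mathcal J$ onto the orthogonal complement of its range. So the Jacobian has a simple zero in $t$.

Rotate the target and take two components of $X$ as coordinates in the source. In these coordinates, which depend smoothly on $z$, the map is
\[
p=(p_1,p_2,p_3)\longmapsto(p_1,p_2,f(p)).
\]
The function $g=\partial_3f$ is a nonvanishing multiple of the Jacobian. On a small cube we therefore have $|\nabla g|\ge c$ and $|g|\le1$. For $s\le1$, the set $\{|g|\le2s\}$ can thus be covered by $Cs^{-2}$ cubes of side comparable to $s$.

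Let $s\in[\eta,1]$. Cover $\{s\le|g|\le2s\}$ by $Cs^{-2}$ cubes $Q$ of side $cs$ on which $s/2\le|g|\le3s$. Integrating first in $p_3$, we see that the preimage in $Q$ of a ball of radius $r$ has volume at most $Cr^3/s$. By Taylor's formula, the image of $Q$ lies in a box with sides $Cs,Cs,Cs^2$. So at most $C(s/\eta)^2(1+s^2/\eta)$ points of $Z$ are within distance $r$ of it. The total contribution is at most
\[
Cs^{-2}\cdot\frac{r^3}s\cdot\frac{s^2}{\eta^2}\Big(1+\frac{s^2}\eta\Big)=C\Big(\frac{r^3}{\eta^2s}+\frac{r^3s}{\eta^3}\Big).
\]
The sum over $s=2^l\eta\le1$, $l\ge0$, is at most $Cr^3/\eta^3$.

Finally, cover $\{|g|\le\eta\}$ by $C\eta^{-2}$ cubes of side $\eta$. The image of each cube is within distance $r$ of at most $C$ points of $Z$. The preimage in the cube of a ball of radius $r$ has volume at most $Cr^2\eta$. This part contributes at most $Cr^2/\eta$.
\end{proof}

\section{Stability for multiple point sources: Proof of Theorems \ref{single} and \ref{band}}\label{multiple}

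Fix $A$ as in Lemma \ref{count}. Constants may now depend on $A$, which will be determined by $q$, $K$ and $U$. They do not depend on $\sigma$, $\Lambda$, $C_0$ or the number $\delta$ below unless this is indicated.

Assign each $z_i$ to one of the sets $\mathcal O$ containing it, and let $T_i,\Sigma_i,J_i$ be the corresponding data. Write $X_i(\omega,t)=X(z_i,\omega,t)$ and $p_i(\omega,t)=(X_i,\Xi_i)\in\R^6$. Choose cutoffs $\chi_i$ from a fixed finite family, supported in $(-T_i,A)$ and equal to $1$ on $[-T_i+\tau,A-\tau/2]$. Let $v_{i\omega}$ be the resulting beams. We split the right side of \eqref{beameq} into the parts with $t<0$ and $t>0$:
\begin{equation}\label{split}
(\Delta+\kappa^2n)v_{i\omega}=f^-_{i\omega}+f^+_{i\omega}.
\end{equation}
The packets in $f^-_{i\omega}$ are centred in $B_{r_0}(x_0)$. Those in $f^+_{i\omega}$ have $A-\tau/2\le t\le A$.

Let $J_{ij}=J_i\setminus[-\tau,\tau]$ if $j\in\mathcal N_i$, and $J_{ij}=J_i$ otherwise. The function
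\[
G_i(\omega)=\sum_jw^{-1}\int_{J_{ij}}\Big(1+\frac{|X_i(\omega,t)-z_j|}w\Big)^{-4}dt
\]
counts the encounters of the beam with the sources, apart from its passage through the cluster $\mathcal N_i$ near $t=0$. For $0<\delta\le1$ we keep only the directions in
\[
E_i=\{\omega\in\Sigma_i:G_i(\omega)\le\delta\}.
\]
Two auxiliary results show that few directions are lost and that the remaining beams are almost orthogonal.

\begin{lemma}\label{most}
We have $|\Sigma_i\setminus E_i|\le C\delta^{-1}\big(\Lambda^{-2}+k^{-1/6}+C_0^{-3}\big)$.
\end{lemma}

\begin{proof}
We estimate $\int_{\Sigma_i}G_i\,d\omega$. For $|t|\ge\tau$, use
\[
(1+d/w)^{-4}\le C\sum_{l\ge0}2^{-4l}\mathbf 1_{d\le2^lw}
\]
and apply \eqref{volume} to each of the $2m$ separated families. The contribution is at most $C(w/\eta+w^2/\eta^3)$.

For $|t|\le\tau$ only indices $j\notin\mathcal N_i$ occur. By the choice of $\tau$, such an index contributes at most
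\[
Cw^{-1}\int_{|x-z_i|\le C}\Big(1+\frac{|x-z_j|}w\Big)^{-4}\frac{dx}{|x-z_i|^2}\le\frac{Cw^2}{|z_j-z_i|^2}.
\]
The points within distance $\eta$ of $z_i$, of which there are at most $2m$, give $C\Lambda^{-2}$. The others give $Cw^2/\eta^3$. Since $w/\eta\le k^{-1/6}$ and $w^2/\eta^3=C_0^{-3}$, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{packing}
For every $y\in\R^3$,
\begin{equation}\label{column}
\sum_i\int_{E_i}w^{-1}\int_{-T_i}^A\Big(1+\frac{|X_i(\omega,t)-y|}w\Big)^{-4}dt\,d\omega\le C .
\end{equation}
For every $g\in H_k^{-1}$,
\begin{align}
\sum_i\int_{E_i}|\la g,f^-_{i\omega}\ra|^2\,d\omega&\le C_\sigma\|g\|_{H_k^{-1}}^2,\label{bessel-}\\
\sum_i\int_{E_i}|\la g,f^+_{i\omega}\ra|^2\,d\omega&\le Ce^{-c\sigma}\|g\|_{H_k^{-1}}^2.\label{bessel+}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\mu$ be the sum over $i$ of the images under $p_i$ of the measure $d\omega\,dt$ on $E_i\times[-T_i,A]$. We claim that
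\begin{equation}\label{carleson}
\mu(B)\le Cw^3\quad\text{for every ball }B\subset\R^6\text{ of radius }w .
\end{equation}
Among the triples $(i,\omega,t)$ with $\omega\in E_i$, $-T_i\le t\le A$ and $p_i(\omega,t)\in B$, choose one for which $t$ is within $A$ of the infimum. If $(j,\omega',t')$ is any such triple, then $s=t-t'$ lies in $J_i$. The flow \eqref{ray} is Lipschitz for bounded times, so flowing by $-t'$ gives
\[
|p_j(\omega',0)-p_i(\omega,s)|\le Cw .
\]
For fixed $j$ and $t'$, this confines $\omega'$ to a set of area $Cw^2$, and it requires $|X_i(\omega,s)-z_j|\le Cw$. Hence
\[
\mu(B)\le Cw^2\sum_j\big|\{s\in J_i:|X_i(\omega,s)-z_j|\le Cw\}\big|\le Cw^3\big(G_i(\omega)+2m\big).
\]
The term $2m$ accounts for $j\in\mathcal N_i$ and $|s|\le\tau$. Since $G_i(\omega)\le1$, the claim follows.

\textbf{Step 2.} The measure $\mu$ is carried by $\{|\Xi|^2=n(X)\}$. The part of this set above a ball of radius $w$ in $\R^3$ is covered by $Cw^{-2}$ balls of radius $w$, so it has measure at most $Cw$. Summing over a grid of mesh $w$ in $\R^3$ gives \eqref{column}.

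\textbf{Step 3.} Consider two packets \eqref{packet}, with their factors $e^{i\kappa\theta}$ removed, centred at $p,p'\in\R^6$. By Lemma \ref{beam}(a) and integration by parts, their scalar product in $H_k^1$ is at most $Cw^3(1+|p-p'|/w)^{-7}$. By \eqref{carleson}, the integral of this quantity with respect to $d\mu(p')$ is at most $Cw^6$. Schur's test then gives, for any coefficients $h_i\in L^2(E_i)$,
\[
\Big\|\sum_i\int_{E_i}h_i(\omega)f^\pm_{i\omega}\,d\omega\Big\|_{H_k^1}^2\le Ck^2w^{-2}w^6\,\big(\sup e^{-2\sigma\theta}\big)\sum_i\int_{E_i}|h_i|^2\,d\omega .
\]
The supremum is over the packets that occur in the $f^\pm_{i\omega}$. We have $k^2w^4=1$, and $\theta\ge\frac\tau2\min n$ for the packets in $f^+_{i\omega}$. The estimates \eqref{bessel-} and \eqref{bessel+} follow by duality.
\end{proof}

\begin{proposition}\label{lower}
There is $c_2>0$, independent of $\sigma$, with the following property. For each $\sigma\ge0$ one can choose $\delta,\Lambda,C_0,k_0$ so that for $k\ge k_0$
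\[
\sum_i\int_{E_i}|\la S,v_{i\omega}\ra|^2\,d\omega\ge c_2D^2 .
\]
\end{proposition}

\begin{proof}
Write $\la S,v_{i\omega}\ra=M_i(\omega)+R_i(\omega)$. By \eqref{pair} and \eqref{packet},
\[
|R_i(\omega)|\le C_\sigma\sum_jD_j\,g_{ij}(\omega),
\]
where
\[
g_{ij}(\omega)=w^{-1}\int_{J_{ij}\cap[-T_i,A]}\Big(1+\frac{|X_i(\omega,t)-z_j|}w\Big)^{-4}dt .
\]
On $E_i$ we have $\sum_jg_{ij}\le\delta$. The Cauchy--Schwarz inequality and \eqref{column} give
\[
\sum_i\int_{E_i}|R_i|^2\,d\omega\le C_\sigma\delta\sum_jD_j^2\sum_i\int_{E_i}g_{ij}\,d\omega\le C_\sigma\delta D^2 .
\]
Let $c_1$ be the smallest of the constants of Proposition \ref{local} for our finitely many caps. Since $\sum_i\widetilde D_i^2\le2mD^2$, that proposition and Lemma \ref{most} yield
\[
\sum_i\int_{E_i}|M_i|^2\,d\omega\ge\Big(c_1-o(1)-C\delta^{-1}\big(\Lambda^{-2}+k^{-1/6}+C_0^{-3}\big)\Big)D^2 .
\]
First choose $\delta$ with $C_\sigma\delta\le c_1/8$. Then choose $\Lambda$ and $C_0$, and finally $k_0$, so that the last bracket is at least $c_1/2$. As $|M_i+R_i|^2\ge\frac12|M_i|^2-|R_i|^2$, the result holds with $c_2=c_1/8$.
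\end{proof}

The beams are Schwartz functions and $u(\kappa)$ is tempered. Let $\zeta\in C_0^\infty(U)$ equal $1$ on $B_{3r_0/2}(x_0)$. From \eqref{split} we obtain
\begin{equation}\label{identity}
\la S,v_{i\omega}\ra=\la\zeta u(\kappa),f^-_{i\omega}\ra+\la u(\kappa),(1-\zeta)f^-_{i\omega}\ra+\la u(\kappa),f^+_{i\omega}\ra .
\end{equation}
By Lemmas \ref{beam}(a) and \ref{count}(i), every Schwartz seminorm of $(1-\zeta)f^-_{i\omega}$ is $O(k^{-\infty})$. The two theorems differ in how the last term is treated.

\begin{proof}[Proof of Theorem \ref{single}]
The left inequality is Proposition \ref{apriori}(b). For the right one, take $\sigma=0$.

A ray that leaves $B_{R_0}$ continues as a straight line and does not return. By nontrapping and compactness, the exit times of the rays from $K$ are bounded. We can therefore choose $A\ge\tau$ so that for $t\ge A-\tau/2$ every such ray satisfies
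\[
X(t)=x_*+s\,\Xi(t),\qquad|x_*|=R_0,\quad|\Xi(t)|=1,\quad s\ge2R_0+2 .
\]
If $|x-X(t)|\le1$ and $|y|\le R_0$, then $(x-y)\cdot\Xi(t)\ge1$. So the phase $|x-y|+\Xi(t)\cdot x$ has $x$-derivative at least $1$ in the direction $\Xi(t)$.

Now consider $(\Phi_k*\varphi_t)(y)$. The region $|x-X(t)|\ge1/2$ is negligible by \eqref{packet}. In the remaining region each integration by parts gains a factor $(kw)^{-1}=k^{-1/2}$. Thus $\Phi_k*f^+_{i\omega}=O(k^{-\infty})$ in $C^1(\overline{B_{R_0}})$.

By \eqref{polybound}, the last two terms of \eqref{identity} are $O(k^{-\infty})D$. There are at most $Ck$ indices $i$. Proposition \ref{lower} and \eqref{bessel-} now give
\[
c_2D^2\le C\|\zeta u\|_{H_k^{-1}}^2+O(k^{-\infty})D^2\le C\|u\|_{L^2(U)}^2+\tfrac12c_2D^2
\]
for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
Take $A=\tau$, for which Lemma \ref{count} needs no assumption on the medium. Put $N(\kappa)=\|\zeta u(\kappa)\|_{H_k^{-1}}$. We may assume $D>0$.

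\textbf{Step 1: a complex frequency.} For $\sigma\ge1$ and large $k$, \eqref{complexbound} gives $\|u(k+i\sigma)\|_{H_k^{-1}}\le CD$, with $C$ independent of $\sigma$. Combining \eqref{identity} with Proposition \ref{lower} and Lemma \ref{packing}, we find
\[
c_2D^2\le C_\sigma N(k+i\sigma)^2+O(k^{-\infty})D^2+Ce^{-c\sigma}D^2 .
\]
The constants $c_2,C,c$ do not depend on $\sigma$. Fix $\sigma\ge1$ with $Ce^{-c\sigma}\le c_2/4$; this also fixes $C_0$. For large $k$ we obtain
\begin{equation}\label{complexstab}
D\le CN(k+i\sigma).
\end{equation}

\textbf{Step 2: return to the real axis.} The function $\log N$ is subharmonic near the closed rectangle
\[
|\Re\kappa-k|\le b,\qquad0\le\Im\kappa\le\sigma+1 .
\]
Let $\varpi$ be the harmonic measure of the rectangle seen from $k+i\sigma$. It has a bounded density with respect to arclength, and it gives the base a mass $\vartheta\in(0,1)$. Neither the bound nor $\vartheta$ depends on $k$.

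On the other three sides, \eqref{complexbound} gives $N(\kappa)\le C_bD/\Im\kappa$, and $\log\Im\kappa$ is $\varpi$-integrable there. On the base we use Jensen's inequality and $N(\kappa)\le C\|u(\kappa)\|_{L^2(U)}$. The inequality $\log N(k+i\sigma)\le\int\log N\,d\varpi$ becomes
\[
N(k+i\sigma)\le C_b\Big(\int_{k-b}^{k+b}\|u(\kappa)\|_{L^2(U)}^2\,d\kappa\Big)^{\vartheta/2}D^{1-\vartheta}.
\]
Insert this in \eqref{complexstab} and divide by $D^{1-\vartheta}$. The H\"older exponent cancels, and the theorem follows.
\end{proof}

\section{Instability: Proof of Theorem \ref{examples}}\label{instability}

\begin{proof}[Proof of (a)]
Let $\psi(r)$ be smooth, with $0\le\psi\le1$, $\psi=1$ for $r\le2$ and $\psi=0$ for $r\ge3$. Set
\[
n=\psi(r)\frac{100}{(1+r^2)^2}+1-\psi(r).
\]
With $r=e^s$ we have $r^2n=25\cosh^{-2}s$ for $r\le2$, and $r^2n\le16$ for $2\le r\le4$. Choose the frequencies
\[
25k^2=N^2-\tfrac14,\qquad N\text{ an odd positive integer}.
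\]

Let $Y$ be a real normalized spherical harmonic of degree $\ell$. The regular solution of the homogeneous equation with this angular part is $V=r^{-1/2}y(\log r)Y(x/r)$, where
\[
y''=Qy,\qquad Q=(\ell+\tfrac12)^2-k^2r^2n,\qquad y(s)\sim e^{(\ell+1/2)s}\ \text{ as }s\to-\infty .
\]
Put $u_Y=\int_{\Sp}u(4\omega)Y(\omega)\,d\omega$. The corresponding coefficient of $\partial_ru$ is $Z_\ell u_Y/4$, where $Z_\ell=4kh_\ell'(4k)/h_\ell(4k)$ and $h_\ell$ is the outgoing spherical Hankel function. It is known \cite[Theorem 2.6.1]{Ne} that
\[
-\ell-1\le\Re Z_\ell\le-1,\qquad0<\Im Z_\ell\le4k .
\]
Green's formula for $u$ and $V$ in $B_4$ gives
\begin{equation}\label{mode}
\big(1-(-1)^\ell\big)y(0)Y(e)=2\big[(Z_\ell+\tfrac12)y(\log4)-y'(\log4)\big]u_Y .
\end{equation}
The bracket is nonzero because $y$ is real and $\Im Z_\ell>0$. So $u_Y=0$ for even $\ell$.

If $\ell<N$, then for $s\le\log2$ the function $y$ is a multiple of the P\"oschl--Teller eigenfunction
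\[
(\cosh s)^{-\ell-1/2}\,C^{(\ell+1)}_{N-1-\ell}(\tanh s),
\]
where $C_j^{(\lambda)}$ is the Gegenbauer polynomial. For odd $\ell$ this polynomial is odd. Hence $y(0)=0$, and again $u_Y=0$.

If $\ell\ge N$, then $Q>0$ for $s\le\log4$, so $y$ and $y'$ are positive there. On $[\log2,\log4]$ we have $Q\ge\frac9{25}(\ell+\frac12)^2$, and comparison gives $y(\log4)\ge\frac12\,2^{3\ell/5}y(0)$. The real part of the bracket in \eqref{mode} is at most $-\frac12y(\log4)$. Therefore
\[
|u_Y|\le4\cdot2^{-3\ell/5}|Y(e)| .
\]
The sum of $|Y(e)|^2$ over an orthonormal basis of degree $\ell$ is $(2\ell+1)/(4\pi)$. Summing over $\ell\ge N>5k$ proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Fix a nonzero smooth $\psi\ge0$ supported in the interior of $K$. For large $k$ there is $h\in[k^{-\alpha},2k^{-\alpha}]$ with $(kh/2\pi)^2\in\mathbb Z+\frac12$. By Poisson's formula,
\[
S:=\sum_{z\in h\mathbb Z^3}\psi(z)\delta_z=h^{-3}\sum_{p\in(2\pi/h)\mathbb Z^3}\psi(x)e^{ip\cdot x}.
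\]
The sum of the squared amplitudes is comparable to $h^{-3}$.

Let $|\kappa-k|\le b$ and $\lambda_p=\kappa^2-|p|^2$. Since $k=o(h^{-2})$, we have $|\lambda_p|\ge ch^{-2}$ for all $p$. Hence $\epsilon_p=(1+|p|)/|\lambda_p|$ is at most $Ck^{1-2\alpha}$ for $|p|\le2k$, and at most $C/|p|$ for $|p|>2k$. With $L_p=-\lambda_p^{-1}(\Delta+2ip\cdot\nabla)$ we have
\[
\psi e^{ip\cdot x}=(\Delta+\kappa^2)\Big(\lambda_p^{-1}e^{ip\cdot x}\sum_{l=0}^{M-1}L_p^l\psi\Big)+e^{ip\cdot x}L_p^M\psi .
\]
The first term radiates no field outside $K$. The second is bounded by $C_M\epsilon_p^M$. Thus
\[
\|u(\kappa)\|_{L^2(U)}\le C_Mh^{-3}\sum_p\epsilon_p^M\le C_Mk^3\big(k^{3-(2\alpha-1)M}+k^{3-M}\big),\qquad M\ge4 .
\]
Since $M$ is arbitrary, (b) follows.
\end{proof}

\section{Conclusion}

The inverse point source problem in a smooth medium becomes uniformly Lipschitz stable at high frequency. The location error decays like $1/k$, and the number of sources may grow like $k$. One frequency suffices in a generic nontrapping medium, and a narrow band suffices in every medium. Two questions remain open. The best exponent that can replace $1/3$ in \eqref{class} lies between $1/3$ and $1/2$, and we have not determined it. Also, the fish-eye both traps rays and forms perfect images, so we do not know whether nontrapping alone is enough in Theorem \ref{single}.

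\appendix

\section{Gaussian beam solutions}\label{appA}

We prove Lemma \ref{beam} by the usual rescaling of a coherent state along its ray \cite{Ha}.

\begin{proof}[Proof of Lemma \ref{beam}]
(a) The evolution \eqref{schr} preserves the Schwartz space, since $n$ is bounded together with all its derivatives. Define $F$ by \eqref{packet}. Using \eqref{ray} and $\dot\theta=|\Xi|^2=n(X)$, we find that \eqref{schr} is equivalent to
\[
2i\partial_tF+\Delta_yF+(W_0+W_1)F=0,\qquad F(0,y)=e^{-|y|^2/2},
\]
where
\begin{align*}
W_0&=k\big[n(X+wy)-n(X)-w\nabla n(X)\cdot y\big],\\
W_1&=2i\sigma\big[n(X+wy)-n(X)\big]-\sigma^2k^{-1}n(X+wy).
\end{align*}
The potential $W_0$ is real, and it vanishes together with its gradient at $y=0$. Its $y$-derivatives of order at least two are bounded uniformly in $k$. Each $y$-derivative of $W_1$, including $W_1$ itself, is bounded both by $C_\sigma$ and by $C_\sigma w(1+|y|)$.

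Let $\|F\|_M=\sum_{|\alpha|+|\beta|\le M}\|y^\alpha\partial^\beta F\|$. The commutators of $y^\alpha\partial^\beta$ with $\Delta$, $W_0$ and $W_1$ do not raise the total order $|\alpha|+|\beta|$. The $L^2$ energy estimate and Gronwall's lemma therefore give $\|F(t)\|_M\le C_{M,\sigma}$. Let $F^0$ be the solution for $\sigma=0$. The difference $F-F^0$ solves the equation for $\sigma=0$ with zero initial value and right side $-W_1F$, and $\|W_1F\|_M\le C_{M,\sigma}w$. Hence $\|F-F^0\|_M\le C_{M,\sigma}w$, which proves (a). The equation also gives $\|\partial_tF\|_M\le C_{M,\sigma}$.

(b) Put $x=z+wy$ and $t=ws$. The exponent in \eqref{packet}, after $ikw\xi\cdot y$ is subtracted, equals
\[
-\sigma\theta(t)+ik\int_0^t\big(\Xi(t')-\Xi(t)\big)\cdot\Xi(t')\,dt'+ikw\big(\Xi(t)-\xi\big)\cdot y .
\]
As $k\to\infty$ with $s$ and $y$ bounded, this tends uniformly to $-\frac i2s^2\dot\Xi(0)\cdot\xi+is\dot\Xi(0)\cdot y$. The profile $F(t,y-(X(t)-z)/w)$ tends uniformly to $e^{-|y-s\xi|^2/2}$.

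For $|t|\le\tau$ we have $|X(t)-z|/w\ge c|s|$. So for bounded $y$ the integrand defining $\gamma(y)$ and its $y$-gradient are $O((1+|s|)^{-2})$. It follows that $\nabla\gamma=O(1)$, and that $\gamma$ converges uniformly to
\[
\gamma^0(z,\omega,y)=\int_{\R}\exp\Big(-\frac i2s^2\dot\Xi(0)\cdot\xi+is\dot\Xi(0)\cdot y-\frac12|y-s\xi|^2\Big)ds .
\]
Here $\dot\Xi(0)=\frac12\nabla n(z)$. We have $|\gamma^0|\le\sqrt{2\pi}/|\xi|$ and
\[
\gamma^0(z,\omega,0)^2=\frac{2\pi}{|\xi|^2+i\dot\Xi(0)\cdot\xi},
\]
which gives the stated bounds.
\end{proof}

\section{Perfect images}

The following lemma is a form of Warner's observation \cite{Wa} that the exponential map collapses a regular conjugate locus of multiplicity at least two.

\begin{lemma}\label{double}
Assume that $K$ has no perfect images. Let $z\in K$ and let $J$ be a compact interval. For a dense set of directions $\omega$, no point $X(z,\omega,t)\in K$ with $t\in J\setminus\{0\}$ is conjugate to $z$ with multiplicity two.
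\end{lemma}

\begin{proof}
Parametrize the rays from $z$ by arclength, as $\gamma_\omega(s)$. Let $\mathcal J(\omega,s)$ be the matrix of normal Jacobi fields vanishing at $s=0$. The set
\[
\mathcal W=\{(\omega,s):\ 0<|s|\le s_{\max},\ \gamma_\omega(s)\in K,\ \mathcal J(\omega,s)=0\}
\]
is compact. On $\mathcal W$ the matrix $\partial_s\mathcal J$ is invertible. Applying the implicit function theorem to one entry of $\mathcal J$, we see that $\mathcal W$ is a finite union of compact sets, each contained in a smooth graph $s=s(\omega)$.

If the lemma fails, then for a suitable $s_{\max}$ the projection of one of these sets contains a connected open set of directions. On that set $P(\omega)=\gamma_\omega(s(\omega))$ lies in $K$, and $dP=\gamma_\omega'(s(\omega))\,ds$.

Suppose that $ds\ne0$ at some point. Near it $P$ is constant on the level curves of $s$. So $P=\Gamma(s(\omega))$ for a curve $\Gamma$, and $\gamma_\omega'(s(\omega))=\Gamma'(s(\omega))$. Different directions on one level curve then give geodesics with the same position and velocity at the same arclength, which is impossible. Hence $ds=0$ and $P$ is constant. Replacing $\omega$ by $-\omega$ if $s<0$, we find that $P\in K$ is a perfect image of $z$, a contradiction.
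\end{proof}

Fix $R>0$. Let $\mathcal Q$ be the set of smooth real $q$ supported in $\overline{B_R}$ for which $1+q$ is positive and nontrapping. Exit times are uniformly bounded in a nontrapping medium, so $\mathcal Q$ is open in the $C^\infty$ topology. In particular it is a Baire space.

\begin{proposition}\label{generic}
For all $q$ in a residual subset of $\mathcal Q$, no point of $\R^3$ has a perfect image.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix a countable dense set of directions, and suppose that $z'$ is a perfect image of $z$. A nontrapped ray passes through $z$ only finitely many times, and at most one ray segment from $z$ to $z'$ is straight. So we can choose four directions $\omega_1,\dots,\omega_4$ from the countable set, on four different unoriented complete rays, and times $t_i>0$, such that each segment $X(z,\omega_i,[0,t_i])$ meets $B_R$ and
\[
\Psi(q;z,z',t_1,\dots,t_4):=\big(X(z,\omega_i,t_i)-z'\big)_{i=1}^4=0\in\R^{12}.
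\]
The four segments have finitely many intersections and self-intersections. Hence each of them has an interior point in $B_R$ that the four segments together visit only once. Call a zero of $\Psi$ with this last property admissible.

\textbf{Step 2.} The differential of $\Psi$ is onto at an admissible zero. To see this, let $(\lambda_1,\dots,\lambda_4)$ annihilate its range. Varying $t_i$ gives $\lambda_i\cdot\Xi(t_i)=0$ on the $i$-th ray. Next vary $q$ by a function $\psi$ that vanishes on this segment and is supported near its once visited point. The other segments are unchanged, and the variation $\delta X$ of this one satisfies
\[
\delta\ddot X=\tfrac12\nabla^2n(X)\,\delta X+\tfrac12\nabla\psi(X),\qquad\delta X(0)=\delta\dot X(0)=0 .
\]
Let $\ddot Z=\frac12\nabla^2n(X)Z$, with $Z(t_i)=0$ and $\dot Z(t_i)=\lambda_i$. Integration by parts gives
\[
0=\lambda_i\cdot\delta X(t_i)=-\frac12\int_0^{t_i}Z\cdot\nabla\psi(X)\,dt .
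\]
On a short time interval, $\nabla\psi(X)$ can be any compactly supported normal field. So $Z=\alpha(t)\Xi$ on that interval.

Since $\Xi$ solves the same equation as $Z$, the quantity $\dot Z\cdot\Xi-Z\cdot\dot\Xi$ is constant. It vanishes at $t_i$, and it equals $\dot\alpha|\Xi|^2$ on the short interval. Thus $\alpha$ is constant, and $Z=\alpha\Xi$ for all times. From $Z(t_i)=0$ we conclude that $Z=0$ and $\lambda_i=0$.

\textbf{Step 3.} Choose finitely many variations $\psi_1,\dots,\psi_L$ which, together with the ten variables $(z,z',t_1,\dots,t_4)$, make the differential onto. It remains onto in a neighbourhood of the admissible zero. For each $\tilde q$ near $q$, the nearby zeros of $\Psi(\tilde q+\sum s_l\psi_l;\cdot)$ therefore form a manifold of dimension $L+10-12=L-2$. Its projection to the parameters $s\in\R^L$ has measure zero.

Consequently, the media in a small closed neighbourhood of $q$ that have a zero of $\Psi$ in a small compact neighbourhood of $(z,z',t_1,\dots,t_4)$ form a closed nowhere dense set. By the Lindel\"of property, countably many such neighbourhoods cover all admissible zeros. There are also only countably many quadruples of directions. By Step 1, the media with a perfect image form a meagre set.
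\end{proof}

\begin{thebibliography}{99}

\bibitem{BLinT} G.~Bao, J.~Lin, and F.~Triki. A multi-frequency inverse source problem. \emph{J. Differential Equations}, 249:3443--3465, 2010.

\bibitem{BLT} G.~Bao, Y.~Liu, and F.~Triki. Recovering point sources for the inhomogeneous Helmholtz equation. \emph{Inverse Problems}, 37:095005, 2021.

\bibitem{BBCRV} J.~A. Barcel\'o, J.~M. Bennett, A.~Carbery, A.~Ruiz, and M.~C. Vilela. Some special solutions of the Schr\"odinger equation. \emph{Indiana Univ. Math. J.}, 56:1581--1593, 2007.

\bibitem{BW} M.~Born and E.~Wolf. \emph{Principles of Optics}. Cambridge University Press, seventh edition, 1999.

\bibitem{CG} Y.~Canzani and J.~Galkowski. Eigenfunction concentration via geodesic beams. \emph{J. Reine Angew. Math.}, 775:197--257, 2021.

\bibitem{Ca} F.~Castella. The radiation condition at infinity for the high-frequency Helmholtz equation with source term: a wave packet approach. \emph{J. Funct. Anal.}, 223:204--257, 2005.

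\bibitem{CK} F.~Castella and A.~Klak. Radiation condition at infinity for the high-frequency Helmholtz equation: optimality of a non-refocusing criterion. arXiv:1204.1477, 2012.

\bibitem{CIL} J.~Cheng, V.~Isakov, and S.~Lu. Increasing stability in the inverse source problem with many frequencies. \emph{J. Differential Equations}, 260:4786--4804, 2016.

\bibitem{CoK} D.~Colton and R.~Kress. \emph{Inverse Acoustic and Electromagnetic Scattering Theory}. Springer, 1998.

\bibitem{EH} A.~El~Badia and A.~El~Hajj. H\"older stability estimates for some inverse pointwise source problems. \emph{C. R. Math.}, 350:1031--1035, 2012.

\bibitem{EN} A.~El~Badia and T.~Nara. An inverse source problem for Helmholtz's equation from the Cauchy data with a single wave number. \emph{Inverse Problems}, 27:105001, 2011.

\bibitem{Fr} F.~G. Friedlander. \emph{The Wave Equation on a Curved Space-Time}. Cambridge University Press, 1975.

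\bibitem{GSW} J.~Galkowski, E.~A. Spence, and J.~Wunsch. Optimal constants in nontrapping resolvent estimates and applications in numerical analysis. \emph{Pure Appl. Anal.}, 2:157--202, 2020.

\bibitem{Ha} G.~A. Hagedorn. Semiclassical quantum mechanics. I. The $\hbar\to0$ limit for coherent states. \emph{Comm. Math. Phys.}, 71:77--93, 1980.

\bibitem{Ho} L.~H\"ormander. The spectral function of an elliptic operator. \emph{Acta Math.}, 121:193--218, 1968.

\bibitem{HI} T.~Hrycak and V.~Isakov. Increased stability in the continuation of solutions to the Helmholtz equation. \emph{Inverse Problems}, 20:697--712, 2004.

\bibitem{In} A.~E. Ingham. Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.}, 41:367--379, 1936.

\bibitem{LZZ} P.~Li, J.~Zhai, and Y.~Zhao. Stability for the acoustic inverse source problem in inhomogeneous media. \emph{SIAM J. Appl. Math.}, 80:2547--2559, 2020.

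\bibitem{Mo} A.~Moradifam. Localization of sparse passive sources with unknown wave speed from low-frequency boundary data. arXiv:2611.39884, 2026.

\bibitem{ML} C.~S. Morawetz and D.~Ludwig. An inequality for the reduced wave operator and the justification of geometrical optics. \emph{Comm. Pure Appl. Math.}, 21:187--203, 1968.

\bibitem{Ne} J.-C. N\'ed\'elec. \emph{Acoustic and Electromagnetic Equations}. Springer, 2001.

\bibitem{QY} L.~Qiu and S.~Yu. Optimal-transport stability of inverse point-source problems for elliptic and parabolic equations. arXiv:2512.21821, 2025.

\bibitem{Ra} J.~Ralston. Gaussian beams and the propagation of singularities. In \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, pages 206--248, 1982.

\bibitem{RZ} K.~Ren and Y.~Zhong. Imaging point sources in heterogeneous environments. \emph{Inverse Problems}, 35:125003, 2019.

\bibitem{Va} B.~R. Vainberg. On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems. \emph{Russian Math. Surveys}, 30(2):1--58, 1975.

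\bibitem{Wa} F.~W. Warner. The conjugate locus of a Riemannian manifold. \emph{Amer. J. Math.}, 87:575--604, 1965.

\bibitem{ZGLL} D.~Zhang, Y.~Guo, J.~Li, and H.~Liu. Locating multiple multipolar acoustic sources using the direct sampling method. \emph{Commun. Comput. Phys.}, 25:1328--1356, 2019.

\end{thebibliography}
\end{document}
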